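\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}\numberwithin{equation}{section}
\newtheorem{main}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\def\CC{\mathbb{C}}\def\PP{\mathbb{P}}\def\RR{\mathbb{R}}\def\ZZ{\mathbb{Z}}
\def\EE{\mathcal E}\def\NN{\mathcal N}\def\BB{\mathcal B}\def\GG{\mathcal G}
\def\ddb{\partial\bar\partial}

\begin{document}

\title{Nef cones and balanced $\partial\bar\partial$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Popovici's conjecture on the balanced and Gauduchon cones predicts that, on a
$\ddb$-manifold, positive $\ddb$-closed currents of bidegree $(1,1)$ are
cohomologous to closed positive ones. We show that the corresponding statement
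in bidimension $(1,1)$ fails on a balanced $\ddb$-threefold with trivial
canonical bundle, and that it is not a bimeromorphic invariant. When the
balanced and Gauduchon cones agree, we prove that any such failure comes from a
proper subvariety outside the Fujiki class $\mathcal C$. Popovici's conjecture
itself is not settled here.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a connected compact complex manifold of dimension $n$. In each of the
bidegrees $(1,1)$ and $(n-1,n-1)$ it has two pseudoeffective cones,
$\EE^p_{BC}$ and $\EE^p_A$. They consist of the classes of positive currents
which are $d$-closed and $\ddb$-closed, respectively. There are likewise two nef
cones, $\NN^p_{BC}$ and $\NN^p_A$. If the $\ddb$-lemma holds on $X$, the
Bott-Chern and Aeppli cohomologies coincide, and one can ask whether their
notions of positivity coincide as well.

For the balanced cone $\BB$ and the Gauduchon cone $\GG$ the expected answer is
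the following.

\begin{conj}[Conjecture 6.1, \cite{popovici}]\label{pop}
Every compact $\ddb$-manifold satisfies $\BB=\GG$.
\end{conj}

Chiose, R\u asdeaconu and \c Suvaina \cite{skt} deduced the Moishezon case from
the work of Witt Nystr\"om \cite{wn}, and asked whether $\BB=\GG$ is a
bimeromorphically invariant condition. The K\"ahler case follows from a recent
theorem of Tosatti \cite{tosatti}.

On a balanced $\ddb$-manifold, duality leaves two comparisons to be made. The
first is $\EE^1_{BC}=\EE^1_A$, which is equivalent to $\BB=\GG$. The second is
\begin{equation}\label{N}
\NN^1_{BC}=\NN^1_A ,
\end{equation}
which says that $\EE^{n-1}_{BC}$ and $\EE^{n-1}_A$ have the same closure. On
K\"ahler manifolds, and hence on all $\ddb$-surfaces, \eqref{N} follows from the
theorem of Demailly and P\u aun \cite{dp}. Our first result shows that from
dimension three on it follows neither from the $\ddb$-lemma nor from $\BB=\GG$.

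\begin{main}\label{A}
There is a balanced $\ddb$-threefold with trivial canonical bundle on which
$\BB=\GG$ and
$$
\NN^1_{BC}\subsetneqq\NN^1_A=\EE^1_{BC}=\EE^1_A .
$$
Moreover, for every $n\geq 3$ there is a balanced $\ddb$-manifold of dimension
$n$ with $\BB=\GG$ carrying a positive $\ddb$-closed current of bidimension
$(1,1)$ whose Aeppli class contains no closed positive current.
\end{main}

For \eqref{N}, the question of bimeromorphic invariance has a negative answer.

\begin{main}\label{B}
There are balanced $\ddb$-threefolds $X$ and $\widetilde X$, both satisfying
$\BB=\GG$, such that $\widetilde X$ is the blow-up of $X$ along finitely many
disjoint elliptic curves, and \eqref{N} holds on $X$ but fails on
$\widetilde X$.
\end{main}

In both examples the responsible current is carried by a non-K\"ahler surface.
Our last result shows that a subvariety of this kind must be present.

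\begin{main}\label{C}
Let $X$ be a compact complex manifold whose proper irreducible analytic subsets
are all in the Fujiki class $\mathcal C$. If $\alpha\in\EE^1_{BC}$ is
non-negative on all closed positive currents of bidimension $(1,1)$, then
$\alpha\in\NN^1_{BC}$. In particular, if $X$ is also a $\ddb$-manifold with
$\BB=\GG$, then \eqref{N} holds.
\end{main}

These theorems decide neither Conjecture \ref{pop} nor the bimeromorphic
invariance of $\BB=\GG$. They answer the same two questions for the other pair
of cones.

The threefolds are quotients of principal elliptic bundles by a free involution.
The cohomology of such bundles was studied by H\"ofer \cite{hofer}, and the
balanced metrics we use are those of Goldstein and Prokushkin \cite{gp}.
Obtaining the $\ddb$-lemma by passing to a finite quotient is a known device
\cite{st}, and $\ddb$-manifolds with submanifolds violating the $\ddb$-lemma
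were constructed by Liu and Rao \cite{lr}. Theorem \ref{C} is close in spirit to
P\u aun's nefness criterion \cite{paun} and to its use in \cite[Section 4]{skt}.

\section{Preliminaries}

\subsection{Positive cones}
Fix a Hermitian metric $\omega$ on $X$. For $\#\in\{BC,A\}$, the cone
$\EE^p_\#\subset H^{p,p}_\#(X,\RR)$ consists of the classes containing a
positive current. The cone $\NN^p_\#$ consists of the classes which, for each
$\varepsilon>0$, contain a smooth form $\geq-\varepsilon\omega^p$. The classes
of smooth positive definite $(n-1,n-1)$-forms make up the open convex cones
$\BB\subset H^{n-1,n-1}_{BC}(X,\RR)$ and $\GG\subset H^{n-1,n-1}_A(X,\RR)$. On a
$\ddb$-manifold we identify the two cohomologies.

\begin{thm}[Theorem 2.4, \cite{crs}]\label{duality}
One has $\NN^1_{BC}=(\EE^{n-1}_A)^*$ and $\overline\GG=(\EE^1_{BC})^*$. If $X$
is balanced, then also $\NN^1_A=(\EE^{n-1}_{BC})^*$ and
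$\overline\BB=(\EE^1_A)^*$.
\end{thm}

The cone $\EE^1_{BC}$ is closed. Hence, on a balanced $\ddb$-manifold,
$\BB=\GG$ if and only if $\EE^1_{BC}=\EE^1_A$.

\subsection{Currents}
We use the following standard results.
\begin{itemize}
\item[(a)] If $R$ is a closed positive current and $V$ is an analytic subset,
then ${\bf 1}_VR$ is closed (Skoda--El Mir, \cite[III.2]{book}).
\item[(b)] A closed positive $(1,1)$-current on a projective surface can be
written as $\sum a_j[C_j]+Q'$, with $a_j>0$ and distinct irreducible curves
$C_j$, where $Q'$ has no mass on any curve and has nef class
(\cite[III.8]{book}, \cite{reg}).
\item[(c)] If $\alpha$ is a smooth form with class in $\EE^1_{BC}$ and
$\varepsilon>0$, there are a proper analytic subset $B$ and a smooth function
$\psi$ on $X\setminus B$, tending to $-\infty$ along $B$, with
$\alpha+\varepsilon\omega+i\ddb\psi\geq0$ \cite{reg}.
\item[(d)] On a compact K\"ahler manifold, a $(1,1)$-class which is non-negative
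on all closed positive currents of bidimension $(1,1)$ is nef. A manifold in the
class $\mathcal C$ becomes K\"ahler after finitely many blow-ups with smooth
centers \cite{dp}.
\end{itemize}

\section{Elliptic bundles with an involution}

\subsection{The construction}\label{constr}
We start from the following data:
\begin{itemize}
\item[i)] a smooth projective surface $S$ with $p_g(S)=0$;
\item[ii)] a connected \'etale double cover $p:Y\to S$ with $b_1(Y)=0$, whose
involution is denoted by $\tau$;
\item[iii)] a line bundle $L_0$ on $Y$ with $\tau^*L_0\simeq L_0^{-1}$ and
$c_1(L_0)\neq0$ in $H^2(Y,\RR)$.
\end{itemize}

Let $L_0^\times$ be the complement of the zero section. Composing
$\ell\mapsto\ell^{-1}$ with an isomorphism $L_0^{-1}\simeq\tau^*L_0$ gives an
automorphism $\sigma_0$ of $L_0^\times$ over $\tau$, with
$\sigma_0(\lambda\ell)=\lambda^{-1}\sigma_0(\ell)$. Its square is multiplication
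by a constant $c$, and $c=c^{-1}$ because $\sigma_0$ commutes with $\sigma_0^2$.
Therefore, for $L=L_0^{\otimes2}$, the formula
$\sigma(\ell^2)=\sigma_0(\ell)^2$ defines an involution of $L^\times$. It
descends to a free involution of the principal elliptic bundle
$$
\pi:Z=L^\times/2^{\ZZ}\longrightarrow Y .
$$
We set $X=Z/\sigma$. The induced map $f:X\to S$ is a holomorphic submersion with
elliptic fibers. We omit pull-back symbols on forms.

Let $\kappa$ be any K\"ahler form on $S$. Choose a metric on $L$ whose Chern form
$\rho$ is $\kappa$-harmonic. Then $\tau^*\rho=-\rho$, so $[\rho]$ is orthogonal
to $p^*H^2(S,\RR)$. Consequently
\begin{equation}\label{prim}
\kappa\wedge\rho=0,\qquad \int_Y\rho^2<0 .
\end{equation}
The $(1,0)$-form $\varphi=\frac i{2\pi}\partial\log|\ell|^2$ descends to $Z$.
The function $\log|\sigma\ell|^2+\log|\ell|^2$ descends to a pluriharmonic
function on $Y$, so it is constant. Thus
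\begin{equation}\label{phi}
d\varphi=d\bar\varphi=\rho,\qquad \sigma^*\varphi=-\varphi .
\end{equation}
By \eqref{prim} and \eqref{phi}, the positive definite $(2,2)$-form
$$
\Omega_\kappa=\kappa\wedge i\varphi\wedge\bar\varphi+\kappa^2
$$
is closed and $\sigma$-invariant. Hence $X$ is balanced.

\begin{prop}\label{ddbar}
The threefold $X$ satisfies the $\ddb$-lemma, and
$f^*:H^2(S,\RR)\to H^{1,1}(X,\RR)$ is an isomorphism.
\end{prop}

\begin{proof}
Let $H^\pm$ be the eigenspaces of $\tau^*$ on the complex harmonic $2$-forms of
$Y$. Let $P\subset H^-$ be the orthogonal complement of $\rho$ for the
intersection form. That form is non-degenerate on $H^+$ and, by \eqref{prim}, on
$P$. Both spaces have bases of forms of pure type, and all of $H^+$ is of type
$(1,1)$.

Let $x$ be one of these basis elements. If $x$ has type $(1,1)$, then
$x\wedge\rho$ is a form of top degree with integral zero. We can therefore write
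$x\wedge\rho=d\gamma_x=d\gamma'_x$, where $\gamma_x$ has type $(2,1)$,
$\gamma_x'$ has type $(1,2)$, and both have the same parity under $\tau$ as
$x\wedge\rho$. For the other types $x\wedge\rho=0$, and we put
$\gamma_x=\gamma_x'=0$.

As $x$ and $y$ run through the bases of $H^+$ and $P$, the forms
\begin{equation}\label{list}
\begin{gathered}
1,\qquad x,\qquad y\wedge\varphi-\gamma_y,\qquad
y\wedge\bar\varphi-\gamma'_y,\\
x\wedge\varphi\wedge\bar\varphi-\gamma_x\wedge\bar\varphi
+\gamma'_x\wedge\varphi,\qquad \kappa^2\wedge\varphi\wedge\bar\varphi
\end{gathered}
\end{equation}
are $\sigma$-invariant and of pure type. They are closed by \eqref{phi}, since
forms of degree at least five on $Y$ vanish. For the same reason the terms
involving $\gamma$ and $\gamma'$ do not contribute to their Poincar\'e pairings.
Up to non-zero factors, these pairings are the intersection forms on $H^+$ and
$P$, together with the pairing of the first form with the last. The forms
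\eqref{list} are therefore linearly independent in $H^\bullet(X,\CC)$. Let
$V^{r,s}$ be the span of the classes of those of type $(r,s)$.

The Borel spectral sequence of $\pi$ converges to $H_{\bar\partial}(Z)$ and has
$$
E_2=H_{\bar\partial}(Y)\otimes\Lambda(\varphi,\bar\varphi),\qquad
d_2\varphi=\rho,\qquad d_2\bar\varphi=0
$$
(see \cite{hofer}). The $\sigma$-invariant part of $E_2$ has a basis consisting
of the leading terms in \eqref{list} and four further elements,
$$
\varphi\wedge\bar\varphi,\qquad\rho\wedge\bar\varphi,\qquad
\rho\wedge\varphi,\qquad\rho^2 .
$$
The differential $d_2$ sends the first of these to the second and the third to
the fourth. Hence $h^{r,s}(X)\leq\dim V^{r,s}$. On the other hand,
$$
\sum_{r+s=k}\dim V^{r,s}\leq b_k(X)\leq\sum_{r+s=k}h^{r,s}(X),
$$
so equality holds throughout.

It follows that the Fr\"olicher spectral sequence degenerates at $E_1$. By a
dimension count, the Hodge filtration and its conjugate are
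$$
F^aH^k=\bigoplus_{r\geq a}V^{r,k-r},\qquad
\overline F{}^aH^k=\bigoplus_{s\geq a}V^{k-s,s}.
$$
They define a pure Hodge structure of weight $k$. Together with the
degeneration, this is equivalent to the $\ddb$-lemma \cite[(5.21)]{dgms}.
Finally, $V^{1,1}=f^*H^2(S,\CC)$.
\end{proof}

\subsection{The cones of $X$}
From now on we identify $H^{1,1}(X,\RR)$ with $H^2(S,\RR)$. As $p_g(S)=0$, this
space is spanned by classes of curves.

\begin{defn}
An irreducible curve $C\subset S$ is called \emph{twisted} if $\rho$ has
non-zero degree on some irreducible component of $p^{-1}(C)$. Otherwise it is
called \emph{untwisted}.
\end{defn}

Since $\tau^*\rho=-\rho$, it does not matter which component is tested. Over a
twisted curve there are two of them.

\begin{prop}\label{cones}
On $X$ the following hold.
\begin{itemize}
\item[i)] Both $\EE^1_{BC}$ and $\EE^1_A$ equal the pseudoeffective cone of $S$.
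In particular, $\BB=\GG$.
\item[ii)] $\NN^1_{BC}$ is the nef cone of $S$.
\item[iii)] $\NN^1_A$ consists of the pseudoeffective classes $\alpha$ such that
$\alpha\cdot C\geq0$ for every untwisted curve $C$.
\end{itemize}
\end{prop}

\begin{proof}
i) Closed positive currents on $S$ pull back to closed positive currents on $X$.
Conversely, $\int_X\alpha\wedge\Omega_\kappa$ is a positive multiple of
$\alpha\cdot\kappa$. A class in $\EE^1_A$ is therefore non-negative on all ample
classes of $S$, so it is pseudoeffective on $S$.

\smallskip
ii) Nef classes pull back to nef classes. For the converse, let $C\subset S$ be
an irreducible curve with normalization $C'$, and let $\eta$ be a Gauduchon
metric on the smooth compact surface $D=X\times_SC'$. The direct image
$\Theta_C$ of $\eta$ is a positive $\ddb$-closed current of bidimension $(1,1)$
on $X$. If $\nu$ is an area form of mass one on $C'$, then any smooth
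representative of $\alpha$ pulls back to $(\alpha\cdot C)\nu+i\ddb u$ on $C'$.
Thus
\begin{equation}\label{theta}
\int_X\alpha\wedge\Theta_C=(\alpha\cdot C)\int_D\nu\wedge\eta,
\qquad \int_D\nu\wedge\eta>0 .
\end{equation}
So every class in $\NN^1_{BC}$ is non-negative on all curves of $S$.

\smallskip
iii) By Theorem \ref{duality}, $\NN^1_A$ is the dual of the cone of closed
positive currents of bidimension $(1,1)$.

Let $\alpha\in\NN^1_A$. Pairing with the forms $\Omega_\kappa$ shows that
$\alpha$ is pseudoeffective. Let $C$ be untwisted, and let $C'$ be the
normalization of a component of $p^{-1}(C)$. On $C'$ the bundle $L$ has degree
zero, hence a flat metric. The corresponding form $\varphi_0$ on $Z\times_YC'$
is closed. The direct image of $i\varphi_0\wedge\bar\varphi_0$ in $X$ is then a
closed positive current, and its pairing with $\alpha$ is a positive multiple of
$\alpha\cdot C$. Hence $\alpha\cdot C\geq0$.

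Conversely, let $\alpha$ be pseudoeffective and non-negative on untwisted
curves. Take a closed positive current of bidimension $(1,1)$ on $X$, and let
$R$ be its pull-back to $Z$. Write
$$
\pi_*R=\sum a_j[C_j]+Q'
$$
as in (b). By (a), the current $R_j={\bf 1}_{\pi^{-1}(C_j)}R$ is closed, and
$\pi_*R_j=a_j[C_j]$. Since $\rho$ is exact on $Z$,
$$
a_j\int_{C_j}\rho=\int_Z d\varphi\wedge R_j=0 .
$$
Thus every $p(C_j)$ is untwisted, and $p^*\alpha\cdot C_j\geq0$. Also
$p^*\alpha\cdot[Q']\geq0$, because $[Q']$ is nef. Summing, we get
$\int_Z\alpha\wedge R\geq0$.
\end{proof}

\subsection{Bundles over Enriques surfaces}
Let $S$ be an Enriques surface and $Y$ its K3 cover; we refer to
\cite[Chapter VIII]{bhpv}. Let $M$ be the anti-invariant part of the Picard
lattice of $Y$. It is negative definite by the Hodge index theorem, and any of
its non-zero elements can serve as $L_0$.

By adjunction, an irreducible curve $C\subset S$ with $C^2<0$ is smooth and
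rational, with $C^2=-2$. Its preimage is a disjoint union of two
$(-2)$-curves $C_\pm$, and
\begin{equation}\label{root}
C_+-C_-\in M,\qquad (C_+-C_-)^2=-4 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{A}]
Take $S$ containing a smooth rational curve $C$. The lattice $M$ is non-zero and
has finitely many vectors of square $-4$. Choose $L_0\in M$ orthogonal to none
of them, and let $X$ be the threefold of Section \ref{constr}.

If $s$ is a non-zero holomorphic $2$-form on $Y$, then $\tau^*s=-s$ and
$s\wedge\rho=0$. So $s\wedge\varphi$ is a $\sigma$-invariant holomorphic volume
form, and $K_X$ is trivial.

By \eqref{root} and the choice of $L_0$, all curves of negative
self-intersection on $S$ are twisted. A pseudoeffective class is non-negative on
every other irreducible curve. Proposition \ref{cones} now gives $\BB=\GG$ and
$\NN^1_A=\EE^1_{BC}=\EE^1_A$. The class $[C]$ belongs to this cone but not to
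$\NN^1_{BC}$.

By \eqref{theta}, the class $[C]$ is negative on $\Theta_C$, whereas it is
non-negative on all closed positive currents. So the Aeppli class of $\Theta_C$
contains no closed positive current.

Now let $n=3+m$ with $m\geq1$, and let $h$ be the Fubini--Study form of $\PP^m$.
By the K\"unneth formula and the criterion of \cite{dgms} used above, the
balanced manifold $X\times\PP^m$ satisfies the $\ddb$-lemma, and its real
$(1,1)$-classes are the sums $\alpha+t[h]$. If such a class lies in $\EE^1_A$,
pair it with the closed positive forms $\Omega_\kappa\wedge h^m$ and
$\Omega_\kappa\wedge\kappa\wedge h^{m-1}$. This shows that $\alpha$ is
pseudoeffective on $S$ and $t\geq0$. Hence $\EE^1_A=\EE^1_{BC}$, and $\BB=\GG$.

Finally, place $\Theta_C$ on a slice $X\times\{\mathrm{pt}\}$. A closed positive
current in its class would push forward to one in the class of $\Theta_C$ on
$X$, which is impossible.
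\end{proof}

\begin{rmk}
The surface $f^{-1}(C)$ in this proof is the quotient of
$\mathcal O_{\PP^1}(d)^\times$ by $2^\ZZ$, with $d\neq0$. So $\Theta_C$ is a
Gauduchon metric on a Hopf surface embedded in $X$.
\end{rmk}

\begin{proof}[Proof of Theorem \ref{B}]
The anti-invariant part of $H^2(Y,\ZZ)$ is the lattice
$$
N=U\oplus U(2)\oplus E_8(-2)
$$
of signature $(2,10)$. Every point of its period domain which is orthogonal to
no vector of square $-2$ is the period of an Enriques surface
\cite[Chapter VIII]{bhpv}.

Take a primitive $v\in U$ with $v^2=-6$. Since $v^\perp$ has signature $(2,9)$,
a very general period orthogonal to $v$ is orthogonal to no vector of $N$
outside $\ZZ v$. We obtain an Enriques surface $S$ with $M=\ZZ v$. Let $X$ be
the threefold associated with $L_0=v$.

By \eqref{root}, $S$ has no curve of negative self-intersection, so its nef and
pseudoeffective cones agree. By Proposition \ref{cones}, \eqref{N} holds on $X$.

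Let $A$ be ample on $S$. For large $m$ the linear system $|mp^*A+v|$ contains a
smooth irreducible curve $C_+$, and $v\cdot C_+=-6$. Hence $C=p(C_+)$ is
twisted. Let $\widetilde S$ be the blow-up of $S$ at more than $C^2$ distinct
smooth points of $C$.

The pull-backs of $Y$ and $L_0$ satisfy the assumptions of Section \ref{constr}
over $\widetilde S$. The resulting threefold is
$\widetilde X=X\times_S\widetilde S$, the blow-up of $X$ along the fibers of $f$
over the chosen points. By Propositions \ref{ddbar} and \ref{cones}, it is a
balanced $\ddb$-threefold with $\BB=\GG$.

The strict transform $\widetilde C$ is twisted and $\widetilde C^2<0$. Its class
is non-negative on every other irreducible curve. By Proposition \ref{cones},
$[\widetilde C]$ lies in $\NN^1_A$ but not in $\NN^1_{BC}$.
\end{proof}

\section{Manifolds with subvarieties in the class $\mathcal C$}

In this section $(X,\omega)$ is any compact Hermitian manifold, and $\Theta$ is
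a positive $\ddb$-closed current of bidimension $(1,1)$. The first lemma is a
known cut-off property (compare \cite{bassanelli}); we include a short proof.

\begin{lemma}\label{cut}
For every analytic subset $V\subset X$, the current ${\bf 1}_V\Theta$ is
$\ddb$-closed.
\end{lemma}

\begin{proof}
We may assume $V\neq X$. Choose $v\leq0$, smooth outside $V$ and with
logarithmic poles along $V$, such that $i\ddb v\geq-K\omega$ for some constant
$K$ \cite[Lemma 2.1]{dp}. Let $\chi$ be smooth, convex and non-decreasing, with
$\chi=0$ on $(-\infty,-1]$ and $\chi(0)=1$. The smooth functions
$\chi_j=\chi(v/j)$ converge boundedly to ${\bf 1}_{X\setminus V}$, and
$i\ddb\chi_j\geq-K'\omega/j$.

The measure $i\ddb\chi_j\wedge\Theta$ has total integral zero, so its total
variation tends to zero. From $\int i\ddb(\chi_j^2)\wedge\Theta=0$ we then get
$$
\int_X i\partial\chi_j\wedge\bar\partial\chi_j\wedge\Theta\longrightarrow0 .
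$$
For a smooth function $g$, expand the identity
$\int i\ddb(\chi_jg)\wedge\Theta=0$ and apply the Cauchy--Schwarz inequality to
the mixed terms. In the limit, $\int_{X\setminus V}i\ddb g\wedge\Theta=0$.
\end{proof}

\begin{lemma}\label{pole}
Let $\gamma$ be a smooth real $(1,1)$-form, and let $B$ be a proper analytic
subset on which $\Theta$ has no mass. Let $\psi$ be a smooth function on
$X\setminus B$ tending to $-\infty$ along $B$. If $\gamma+i\ddb\psi\geq0$ at
every point of $\operatorname{Supp}\Theta\setminus B$, then
$\int_X\gamma\wedge\Theta\geq0$.
\end{lemma}

\begin{proof}
Let $\chi$ be smooth and convex, with $\chi(s)=0$ for $s\leq-1$ and $\chi(s)=s$
for $s\geq1$. The function $\psi_t=\chi(\psi+t)$ is smooth on $X$. On the
support of $\Theta$ we have
$$
\gamma+i\ddb\psi_t\geq\bigl(1-\chi'(\psi+t)\bigr)\gamma
\geq-K\,{\bf 1}_{\{\psi\leq1-t\}}\,\omega ,
$$
with $K$ independent of $t$. Integrate against $\Theta$ and let $t\to\infty$.
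\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
We write $\alpha$ also for a smooth representative. By Theorem \ref{duality}, it
suffices to show that $\int_X\alpha\wedge\Theta\geq0$ for every $\Theta$ as
above.

\smallskip
{\it Step 1.} For $d=0,1,\dots,n-1$ in turn, subtract from what remains of
$\Theta$ its restrictions to the irreducible analytic subsets of dimension $d$
on which it has mass. Two such subsets meet in a set of smaller dimension, which
no longer carries mass, so there are only countably many of them. By Lemma
\ref{cut}, we obtain a decomposition, convergent in mass,
$$
\Theta=\sum_V\Theta_V .
$$
Here $V$ runs through countably many irreducible analytic subsets, possibly
including $X$. Each $\Theta_V$ is positive, $\ddb$-closed and supported on $V$,
and has no mass on proper analytic subsets of $V$. We treat each term
separately.

\smallskip
{\it Step 2.} For $V=X$, (c) and Lemma \ref{pole} give
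$\int(\alpha+\varepsilon\omega)\wedge\Theta_X\geq0$ for all $\varepsilon>0$.

\smallskip
{\it Step 3.} Let $V\neq X$. By embedded resolution and (d), there is a
composition $\mu:X'\to X$ of blow-ups with smooth centers such that the strict
transform $V'$ of $V$ is smooth and K\"ahler, and such that the image $B$ of the
exceptional divisor does not contain $V$.

Some effective divisor supported on the whole exceptional divisor has
$\mu$-ample negative. Hence there is a Hermitian metric on $X'$ which, outside
$\mu^{-1}(B)$, has the form
$$
\omega'=\mu^*\omega+i\ddb w ,
$$
where $w$ is smooth there and tends to $-\infty$ along $\mu^{-1}(B)$.

Closed positive currents on $V'$ push forward to closed positive currents on
$X$. By the hypothesis on $\alpha$ and (d), the class $\mu^*\alpha|_{V'}$ is
nef. Given $\varepsilon>0$, choose a smooth function $u$ on $V'$ such that
$\mu^*\alpha+\varepsilon\omega'+i\ddb u$ is positive definite on $TV'$. Extend
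$u$ smoothly to $X'$, and add a large multiple of a smooth function equal to
$\operatorname{dist}(\cdot,V')^2$ near $V'$. The same form is then positive
definite on $TX'|_{V'}$.

Regard $\psi=u+\varepsilon w$ as a function on $X\setminus B$. It tends to
$-\infty$ along $B$, and $\alpha+\varepsilon\omega+i\ddb\psi\geq0$ at the points
of $V\setminus B$. Since $\Theta_V$ has no mass on $B$, Lemma \ref{pole} yields
$\int(\alpha+\varepsilon\omega)\wedge\Theta_V\geq0$. Letting $\varepsilon\to0$
and summing over $V$ proves the first assertion.

\smallskip
{\it Step 4.} Suppose that $X$ is a $\ddb$-manifold with $\BB=\GG$. It is
balanced, since $\GG\neq\emptyset$. A class $\alpha\in\NN^1_A$ is non-negative
on closed positive currents of bidimension $(1,1)$, and in particular on
$\BB=\GG$. By Theorem \ref{duality}, $\alpha\in\EE^1_{BC}$. The first assertion
gives $\alpha\in\NN^1_{BC}$.
\end{proof}

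\begin{rmk}
A smooth compact complex surface in the class $\mathcal C$ is K\"ahler. So if
\eqref{N} fails on a $\ddb$-threefold with $\BB=\GG$, that threefold contains a
surface with non-K\"ahler resolution, as in Theorems \ref{A} and \ref{B}. A
$\ddb$-threefold on which \eqref{N} fails, but which contains no such surface,
would be a counterexample to Conjecture \ref{pop}.
\end{rmk}

\end{document}
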